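\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{T-duality at every transgressive level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for an iterated odd sphere bundle with a rational flux of fixed degree to have a T-dual, with no hypothesis on the transgressive level of the bundle, the flux or the kernel. We find the exact range of degrees in which Cavalcanti's level-one condition is necessary, construct T-dualisable bundles of every level, and show that the existence problem contains Hilbert's tenth problem over $\Q$. For arbitrary monodromy, smooth T-duals exist under the same condition after adding a trivial torus factor. Their fibers can be taken to be products of spheres over a finite cover of the base, but in general not over the base itself.
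\end{abstract}

\noindent MSC classification 2020: 55R25, 55P62, 55S30, 57R22, 81T30.\\
Keywords: T-duality, sphere bundles, Massey products, monodromy.

\tableofcontents

\section{Introduction}

Cavalcanti \cite[Theorem 5.3]{Cav26} constructs a T-dual of a bundle with flux under three hypotheses: the bundle is an iterated odd sphere bundle, its Euler classes have transgressive level one, and so does the flux. We study the existence problem without these hypotheses. For a rational flux of degree $2k+1$ we prove the following.
\begin{enumerate}
\item Every T-duality of an iterated sphere bundle factors, rationally, into T-dualities along one sphere at a time. This gives a necessary and sufficient condition for existence and produces all T-duals (Theorem \ref{thm:main} and Corollary \ref{cor:main}).
\item For spheres of dimensions $m_1\le\dots\le m_N<2k$, the existence of a T-dual forces level one if and only if
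\[2k>m_N+m_{N-1}-m_1-m_2.\]
Outside this range, T-dualisable bundles of every level occur (Theorem \ref{thm:level} and Example \ref{ex:level}).
\item Already for three spheres, deciding whether a T-dual exists is at least as hard as Hilbert's tenth problem over $\Q$ (Theorem \ref{thm:H10} and Corollary \ref{cor:H10}).
\item The criterion holds for arbitrary monodromy, and yields a smooth dual with closed fibers after adding a trivial torus factor. Over a finite cover of the base, the dual fiber can be taken to be a product of odd spheres. This last statement is false without the cover, even at level one (Theorem \ref{thm:smooth} and Proposition \ref{prop:counter}).
\end{enumerate}

Existence is well understood for tori with a flux of degree three. Circle bundles were treated in \cite{BEM04,BS05}, and \cite{BS05} also builds duals of some torus bundles by iteration. For principal and affine torus bundles, Bunke--Rumpf--Schick \cite{BRS06} and Baraglia \cite{Ba15} proved that a T-dual exists exactly when the flux has at most one leg along the fibers. That is a linear condition on the flux. The examples behind the third result show that no linear condition can work in higher degree.

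In higher degree, duals of a single sphere bundle were constructed in \cite{BEM15,LSW16,CHU24}, and this construction is our elementary step. Bundles whose fiber cohomology is generated by transgressive classes were studied in \cite{Cav25}. The closest earlier work is \cite{Cav26}, where a level-one bundle with flux is encoded by a vanishing Massey product and the dual is obtained by reading it backwards. At higher level there is no single matrix to read backwards, but the order of the spheres can still be reversed step by step. Section 7 of \cite{Cav26} leaves open the existence of duals for bundles that are not iterated, and the fourth result addresses that question.

Our notion of T-duality is that of \cite{Cav26}, in fixed degree, with the restrictions on level removed. The results concern rational cohomology, and we make no claims about torsion or K-theory.

The paper is organised as follows. Section \ref{sec:towers} sets up the models and Section \ref{sec:T} defines T-duality. Section \ref{sec:reversal} proves the existence criterion. Section \ref{sec:level} bounds the level of a T-dualisable bundle, and Section \ref{sec:examples} contains the examples. Section \ref{sec:beyond} constructs smooth duals for general monodromy.

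\section{Sphere bundles and towers}\label{sec:towers}

Throughout, $M$ is a closed connected manifold with a base point, spaces have the homotopy type of CW complexes, and fibrations have connected fibers. Cohomology is rational unless stated otherwise. For a local system $W$ of finite-dimensional rational vector spaces, $\Omega(X;W)$ denotes Sullivan's polynomial forms with coefficients in $W$ \cite{Sul77}. We omit pullbacks from the notation. A map of fibrations over a common base is a \emph{rational equivalence} if it induces an isomorphism on the cohomology of the fibers.

\begin{definition}
A fibration $E\to B$ is \emph{exterior} if the cohomology of its fiber is an exterior algebra on finitely many odd generators. We write $Q(E)$ for the graded local system of indecomposables of this algebra. If $V=Q(E)$ is concentrated in degree $m$, we call $E\to B$ a \emph{stage of type $(V,m)$}.
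\end{definition}

For such a stage, the identity of $V$ transgresses to the Euler class $e\in H^{m+1}(B;V^*)$. Given a representative $\eps$ of $e$, there is $\psi\in\Omega^m(E;V^*)$ with $d\psi=\eps$ which restricts to the tautological class on the fibers. By the Hirsch lemma, that is, by comparison of Serre spectral sequences, $\psi$ induces quasi-isomorphisms
\[\Omega(B;\wedge V\otimes W)\to\Omega(E;W).\]
Conversely, every pair $(V,e)$ comes from a fibration $K(e)\to B$ with fiber $K(V^*,m)$. A trivialisation of $e$ on a space over $B$ gives a lift to $K(e)$.

\begin{definition}
A \emph{tower} is a sequence $E=E_s\to\dots\to E_0=M$ of stages of types $(V_j,m_j)$ such that $m_1\le\dots\le m_s$, each $V_j$ is pulled back from $M$, and each Euler class $e_j$ vanishes on the fiber of $E_{j-1}\to M$. It is \emph{spherical} if $V_j=\Q$ for all $j$.
\end{definition}

A tower is an exterior fibration over $M$. Choose the forms $\psi_j$ inductively, so that $\eps_j=d\psi_j$ is a polynomial in $\psi_1,\dots,\psi_{j-1}$ with coefficients from $M$. We obtain a \emph{generating set} $\Psi$ and a \emph{transgressive complex}
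\[\Omega_\Psi=\Omega(M;\wedge(V_1\oplus\dots\oplus V_s)),\]
which computes $H^\bullet(E)$. As in \cite{Cav26}, an element has \emph{level $\ell$} if it has degree at most $\ell$ in the generators. A pair $(E,h)$ with $h\in H^\bullet(E)$ is \emph{level one} if, for some generating set, all the $\eps_j$ and a representative of $h$ have level one.

\begin{lemma}\label{lem:tower}
Let $E\to M$ be exterior and let $0=Q_0\subset\dots\subset Q_s=Q(E)$ be graded local subsystems. Suppose that $V_j=Q_j/Q_{j-1}$ is concentrated in degree $m_j$, with $m_1\le\dots\le m_s$. Then there is a rational equivalence from $E$ to a tower with stages $K(e_j)$ of types $(V_j,m_j)$, which induces the given filtration and the identity on each $V_j$.
\end{lemma}

\begin{proof}
Suppose we have $E\to E_{j-1}$ inducing the inclusion $Q_{j-1}\subset Q(E)$. On the cohomology of the fibers it is injective, and bijective below degree $m_j$. Its cokernel in degree $m_j$ is $C=(Q(E)/Q_{j-1})^{m_j}$. The relative Serre spectral sequence gives
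\[H^{m_j+1}(E_{j-1},E;V_j^*)=\mathrm{Hom}_{\pi_1M}(V_j,C).\]
The inclusion $V_j\subset C$ therefore defines a class $e_j$ on $E_{j-1}$ with a trivialisation on $E$. This class vanishes on the fiber of $E_{j-1}$ by injectivity. The resulting lift $E\to E_j=K(e_j)$ sends the new generators to lifts of $V_j$.
\end{proof}

Filtering by degree, we see that every exterior fibration is rationally equivalent to a tower.

An \emph{iterated sphere bundle} is a composite of $N$ smooth oriented bundles with odd spheres as fibers. Its fiber has a Sullivan model with $N$ odd generators, which is minimal for reasons of parity. So the bundle is exterior exactly when the differential of this model vanishes. In that case the monodromy on $Q(E)$ is unipotent, and Lemma \ref{lem:tower} replaces the bundle by a spherical tower. The replacement only sorts the spheres by dimension.

Conversely, every spherical tower is rationally equivalent to an iterated sphere bundle. This follows by induction from the fact that, on a closed manifold, any class of positive even degree $2n$ has a nonzero multiple which is the Euler class of an oriented vector bundle of rank $2n$ \cite{GSW02,BK03}.

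\section{T-duality}\label{sec:T}

Fix $k\ge1$, and let $E,\hat E\to M$ be fibrations whose fibers $Z,\hat Z$ have finite-dimensional cohomology. Consider closed $(2k+1)$-forms $H$ on $E$ and $\hat H$ on $\hat E$, and a $2k$-form $F$ on $E\times_M\hat E$, such that
\begin{equation}\label{eq:gerbe}
dF=H-\hat H.
\end{equation}
Such triples are the cocycles of the Mayer--Vietoris complex of the fiberwise join $J=E*_M\hat E$; compare the Thom classes of \cite{BS05}. Restriction to the fiber $Z*\hat Z$ gives a monodromy invariant class
\[f\in\tilde H^\bullet(Z)\otimes\tilde H^\bullet(\hat Z)\]
of degree $2k$. For exterior fibrations, let $P\in Q(E)\otimes Q(\hat E)$ be its image. In transgressive complexes, $P$ is the part of $F$ bilinear in $\Psi$ and $\hat\Psi$, evaluated at the base point.

\begin{definition}\label{def:T}
Two exterior fibrations with classes of degree $2k+1$, $(E,h)$ and $(\hat E,\hat h)$, are \emph{T-dual} if there are representatives $H,\hat H$ and a \emph{kernel} $F$ for which \eqref{eq:gerbe} holds and $P$ is nondegenerate.
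\end{definition}

\begin{remark}
The condition only involves the class of the triple in $H^{2k+1}(J)$. Hence it is invariant under rational equivalence and can be tested in transgressive complexes. For smooth bundles the class can be represented by a triple of smooth forms.

Allowing real kernels gives no new dual bundles. Indeed, for rational $h$, the real classes on $J$ which restrict to $h$ form an affine space defined over $\Q$, and nondegeneracy is an open condition.
\end{remark}

The next proposition explains the restriction to exterior fibrations. It shows that Definition \ref{def:T} describes exactly the invertible transforms whose dual fiber has the largest possible dimension.

\begin{proposition}\label{prop:FM}
Let $Z$ and $\hat Z$ be closed connected oriented manifolds, where $Z$ has a Sullivan model with $N$ generators, all odd. For $f$ as above, define $\tau_f\colon H^\bullet(Z)\to H^\bullet(\hat Z)$ by $\tau_f(\alpha)=\int_Ze^f\alpha$. If $\tau_f$ is bijective, then
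\[\dim Z+\dim\hat Z\le2kN.\]
Moreover, $\tau_f$ is bijective and equality holds if and only if both cohomology algebras are exterior and $P$ is nondegenerate.
\end{proposition}

\begin{proof}
Suppose $\tau_f$ is bijective. It kills the Poincar\'e orthogonal of the subalgebra generated by the K\"unneth components of $f$. So these components, which have degree less than $2k$, generate $H^\bullet(Z)$. If $\alpha$ is a product of $a$ of them, then $f^j\alpha=0$ for $j+a>N$. Hence all components of $\tau_f(\alpha)$ have degree at most $2kN-a-\dim Z$. This proves the inequality, and shows that equality forces $f^N\neq0$.

If $f^N\neq 0$, the model of $Z$ contains $N$ cocycles of positive degree with nonzero product. Their linear parts are independent, so they generate the model and its differential vanishes. Choose generators $\psi_i$ of $H^\bullet(Z)$ and write
\begin{equation}\label{eq:f}
f=\sum_i\psi_i\hat\psi_i+(\text{terms at least quadratic in the }\psi_i),\qquad\hat\psi_i\in H^\bullet(\hat Z).
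\end{equation}
Since $f^N\ne0$, we have $\hat\psi_1\cdots\hat\psi_N\neq0$. The $\hat\psi_i$ therefore generate an exterior algebra of dimension $2^N=\dim H^\bullet(\hat Z)$, and $P$ is nondegenerate.

Conversely, suppose both algebras are exterior and $P$ is nondegenerate. Then the $\hat\psi_i$ in \eqref{eq:f} are free generators of degrees $2k-|\psi_i|$, which gives the equality of dimensions. For a monomial $\psi_I$, the last nonzero term of $e^f\psi_I$ is that of order $N-|I|$. Thus $\tau_f(\psi_I)$ is $\pm\hat\psi_{I^c}$ plus terms of lower cohomological degree, and $\tau_f$ is bijective.
\end{proof}

As in \cite{BEM04,Cav25}, T-dual smooth bundles with closed oriented fibers have isomorphic twisted de Rham cohomology. Indeed, $\alpha\mapsto\int_Ze^F\alpha$ intertwines $d+H$ and $d+\hat H$ up to sign. Over a contractible open set of $M$ both fluxes are exact, and the map on cohomology is $\tau_f$ up to multiplication by units. Mayer--Vietoris then gives the isomorphism over $M$.

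The definition in \cite{Cav25} also admits kernels of mixed degree and kernels for which the inequality is strict. Our necessity statements do not cover those.

\section{Order reversal, one stage at a time}\label{sec:reversal}

Let $E$ be a tower with a fixed generating set and $m_s<2k$, and let $h\in H^{2k+1}(E)$. Products of forms include the contraction of $V_j$ with $V_j^*$.

\begin{definition}
\emph{Reversal data} for $(E,h)$ consist of
\begin{itemize}
\item a sequence $\hat E^0\to\hat E^1\to\dots\to\hat E^s=M$, where $\hat E^{j-1}\to\hat E^j$ is a stage of type $(V_j^*,2k-m_j)$, with generator $\hat\psi_j$ and Euler form $\hat\eps_j$ in the transgressive complex of $\hat E^j$;
\item classes $h_j$ on $X_j=E_j\times_M\hat E^j$ for $0\le j\le s$, with $h_s=h$.
\end{itemize}
We require that for each $j\geq1$ there is $b_j$ in the transgressive complex of $B_j=E_{j-1}\times_M\hat E^j$ with
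\begin{equation}\label{eq:step}
h_j=[\,b_j+\psi_j\hat\eps_j\,],\qquad h_{j-1}=[\,b_j+\eps_j\hat\psi_j\,].
\end{equation}
\end{definition}

The sequence $(\hat E^j)$ is automatically a tower. To see this, suppose inductively that the differential vanishes on the fiber of $X_j$ and that the restriction of $h_j$ to this fiber involves no $\hat\psi$. The first equation in \eqref{eq:step} shows that $\hat\eps_j$ vanishes on the fiber. The second then shows that $h_{j-1}$ has the same restriction as $h_j$.

For a spherical tower, reversal data are found by integration along the spheres. Given $\hat E^j$ and $h_j$, let $\pi_j\colon X_j\to B_j$ be the projection and define the \emph{$j$th obstruction}
\begin{equation}\label{eq:obstruction}
o_j=\pi_{j*}h_j\ \in\ \mathrm{coker}\big(H^{2k+1-m_j}(\hat E^j)\to H^{2k+1-m_j}(B_j)\big).
\end{equation}
The next step \eqref{eq:step} is possible if and only if $o_j=0$, and then $[\hat\eps_j]$ can be any preimage of $\pi_{j*}h_j$. Necessity is clear. For sufficiency, write $h_j=[\alpha+\psi_j\beta]$ with $\beta=\hat\eps_j+d\gamma$. Adding $d(\psi_j\gamma)$ gives a representative $b_j+\psi_j\hat\eps_j$. Then $db_j=-\eps_j\hat\eps_j$, so $b_j+\eps_j\hat\psi_j$ is closed.

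The last obstruction $o_1$ always vanishes, since $B_1=\hat E^1$. As with higher Massey products, each obstruction depends on the choices made before it.

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $E\to M$ be any tower and let $h\in H^{2k+1}(E)$. Then $(E,h)$ has a T-dual if and only if $m_s<2k$ and $(E,h)$ admits reversal data. Up to rational equivalence, its T-duals are exactly the pairs $(\hat E^0,h_0)$ arising from reversal data.
\end{theorem}

\begin{proof}
Write $\Omega_j$ for the transgressive complex of $X_j$. It is generated by the $\psi_i$ with $i\le j$ and the $\hat\psi_i$ with $i>j$.

Suppose reversal data are given. Put $H_j=b_j+\psi_j\hat\eps_j$ for $j\ge1$, and let $H_0\in\Omega_0$ represent $h_0$. Choose $G_{j-1}\in\Omega_{j-1}$ with $b_j+\eps_j\hat\psi_j=H_{j-1}+dG_{j-1}$. Then
\begin{equation}\label{eq:Fj}
H_j-H_{j-1}=dF_j,\qquad F_j=G_{j-1}-\psi_j\hat\psi_j.
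\end{equation}
So $F=\sum F_j$ satisfies $dF=H_s-H_0$. The forms $G_l$ only contribute bilinear terms $\psi_i\hat\psi_j$ with $i<j$. Hence $P$ is block triangular with invertible diagonal, and $(\hat E^0,h_0)$ is a T-dual.

Conversely, let $(\hat E,\hat h)$ be any T-dual. We first find the right tower for $\hat E$. Identify $Q(\hat E)$ with $Q(E)^*$ so that $-P$ is the canonical element. This matches degree $2k-m$ with degree $m$, so $m_s<2k$. Apply Lemma \ref{lem:tower} to the filtration of $Q(\hat E)$ by the annihilators of the $Q(E_j)$. We may then assume that $\hat E=\hat E^0$ is a tower with stages of the required types, that $H,\hat H,F$ lie in the transgressive complexes, and that
\begin{equation}\label{eq:P}
P=-\sum_j\psi_j\hat\psi_j+\sum_{i<j}\psi_ic_{ij}\hat\psi_j.
\end{equation}

Next we split the kernel. Let $\mathcal S$ be the subcomplex $\Omega_0+\dots+\Omega_s$ and put $G=F+\sum\psi_j\hat\psi_j$. We claim that
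\begin{equation}\label{eq:claim}
G\in\mathcal S.
\end{equation}
A monomial outside $\mathcal S$ involves some $\psi_i$ and $\hat\psi_j$ with $i\ge j$. These two factors already have degree $m_i+2k-m_j\ge2k$. Therefore
\[G\equiv\sum_{i\ge j}\psi_ig_{ij}\hat\psi_j\pmod{\mathcal S},\]
where the $g_{ij}$ are $0$-forms on $M$. They vanish at the base point by \eqref{eq:P}. Suppose they are not all zero, and choose $g_{ij}\ne0$ with $i-j$ maximal. Since $\eps_a$ involves only indices less than $a$, and $\hat\eps_a$ only indices greater than $a$, the coefficient of $\psi_i\hat\psi_j$ in $dG$ is $\pm dg_{ij}$. But
\[dG=H-\hat H+\sum_a(\eps_a\hat\psi_a-\psi_a\hat\eps_a)\in\mathcal S.\]
So $g_{ij}$ is parallel and vanishes at a point, a contradiction. This proves \eqref{eq:claim}.

Finally, write $G=G_0+\dots+G_s$ with $G_j\in\Omega_j$, define $F_j$ as in \eqref{eq:Fj}, and put
\[H_j=\hat H+d(F_1+\dots+F_j)=H-d(F_{j+1}+\dots+F_s+G_s).\]
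The first expression involves no $\psi_i$ with $i>j$, and the second involves no $\hat\psi_i$ with $i\le j$. So $H_j$ is a closed element of $\Omega_j$. From $H_j-H_{j-1}=dF_j$ we get
\[b_j:=H_j-\psi_j\hat\eps_j=H_{j-1}+dG_{j-1}-\eps_j\hat\psi_j.\]
This element lies in $\Omega_j\cap\Omega_{j-1}$, which is the transgressive complex of $B_j$. The classes $h_j=[H_j]$ satisfy \eqref{eq:step}, with $h_s=h$ and $h_0=\hat h$.
\end{proof}

Equation \eqref{eq:step} says that $(X_j,h_j)$ and $(X_{j-1},h_{j-1})$ are T-dual over $B_j$, with kernel $-\psi_j\hat\psi_j$. Together with the last two paragraphs of Section \ref{sec:towers}, this gives the following.

\begin{corollary}\label{cor:main}
Let $E\to M$ be an iterated bundle of $N$ odd spheres, of any level, and let $h\in H^{2k+1}(E)$. Then $(E,h)$ has a T-dual if and only if $E$ is exterior, all its spheres have dimension less than $2k$, and the obstructions $o_N,\dots,o_2$ of its spherical tower vanish for some sequence of choices. Every T-dual is rationally equivalent to a smooth iterated sphere bundle, and is obtained by $N$ successive spherical T-dualities.
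\end{corollary}

\begin{example}[Level one]\label{ex:one}
The construction of \cite{Cav26} works unchanged with local coefficients. Suppose $m_s<2k$ and
\[\eps_j=a^0_j+\sum_{1\le i<j}\psi_ia^i_j,\qquad H=a^0_{s+1}+\sum_{i=1}^s\psi_ia^i_{s+1},\]
with coefficients $a^i_j$ from $M$. Closedness gives the Massey equations $da^i_j=\sum_{i<l<j}a^i_la^l_j$ for $i\ge1$. Since $a^i_l$ is odd for $1\le i<l\le s$, they show successively that the forms
\[\hat\eps_i=a^i_{s+1}+\sum_{i<j\le s}a^i_j\hat\psi_j\]
are closed. They vanish on the fibers, so they define a tower $\hat E$. With $\hat H=a^0_{s+1}+\sum_ja^0_j\hat\psi_j$ we have $H-\hat H=-d\sum\psi_j\hat\psi_j$. This is the \emph{reverse dual}. In particular, such pairs admit reversal data whatever their monodromy.
\end{example}

\section{The level of a T-dualisable bundle}\label{sec:level}

We now measure how far a T-dualisable pair can be from level one. The coordinates used in the proof are an odd analogue of Bochner's coordinates for a K\"ahler potential.

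\begin{theorem}\label{thm:level}
Let $E$ be a spherical tower with $N\ge2$ stages and $m_N<2k$, and let $h\in H^{2k+1}(E)$. Put
\[\delta=m_{N-1}+m_N-2k,\qquad\ell=\max\big(\{1\}\cup\{r: m_1+\dots+m_r\le\delta\}\big).\]
\begin{enumerate}
\item If $(E,h)$ has a T-dual, there is a generating set in which $h$ has a level-one representative and all Euler forms have level $\ell$.
\item If $m_1+m_2>\delta$, then $(E,h)$ has a T-dual if and only if it is level one, and every T-dual is rationally equivalent to a reverse dual.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a kernel $F=-\sum\psi_j\hat\psi_j+G$ with $G\in\mathcal S$, as in \eqref{eq:claim}. Let $\mm$ and $\hat\mm$ be the ideals generated by $\Psi$ and $\hat\Psi$. Changing $H$ and $\hat H$ by exact forms, we may assume $G\in\mm\hat\mm$.

The part of $G$ linear in $\hat\Psi$ is $\sum g_j\hat\psi_j$, where $g_j\in\mm$ involves only $\psi_1,\dots,\psi_{j-1}$. Replacing $\psi_j$ by $\psi_j-g_j$ gives a generating set for which $G\in\mathcal S\cap\mm\hat\mm^2$. The part of the new $G$ linear in $\Psi$ is $\sum\psi_j\hat g_j$ with $\hat g_j\in\hat\mm^2$, and we likewise replace $\hat\psi_j$ by $\hat\psi_j-\hat g_j$. Now
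\[F=-\sum_j\psi_j\hat\psi_j+R,\qquad R\in\mm^2\hat\mm^2,\]
and so
\begin{equation}\label{eq:normal}
H-\hat H=\sum_j\psi_j\hat\eps_j-\sum_j\eps_j\hat\psi_j+dR.
\end{equation}

Bigrade by the degrees in $\Psi$ and $\hat\Psi$. Since $dR\in\mm\hat\mm$, the components of \eqref{eq:normal} of bidegree $(r,0)$ show that $H$ has level one. For $r\ge2$, the component of bidegree $(r,1)$ reads
\[\sum_j(\eps_j)_r\,\hat\psi_j=(dR_{r,2})_{r,1}.\]
A nonzero element of bidegree $(r,2)$ has degree at least $m_1+\dots+m_r+4k-m_{N-1}-m_N$. For $r>\ell$ this exceeds $2k$, so $R_{r,2}=0$ and $(\eps_j)_r=0$. This proves the first statement.

If $m_1+m_2>\delta$, the same count gives $R=0$. Both pairs are then level one, and comparing coefficients in \eqref{eq:normal} gives the formulas of Example \ref{ex:one}. That example also provides the converse.
\end{proof}

The inequality $m_1+m_2>\delta$ always holds for two or three spheres, and for spheres of equal dimension. In these cases the construction of \cite{Cav26} finds every T-dual.

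\section{Examples}\label{sec:examples}

The first example shows that the range in Theorem \ref{thm:level}(2) is sharp for every choice of dimensions, and that every value of the bound $\ell$ is attained.

\begin{example}[Higher level]\label{ex:level}
Let $m_1\le\dots\le m_N<2k$ be odd, and suppose $r\ge2$ and $b=\delta-(m_1+\dots+m_r)\ge0$. Since $\delta<m_{N-1}$, we have $r\le N-2$. Put $a=2k+1-m_{N-1}$ and $M=S^a\times S^b$. Let $x,y$ be closed forms representing generators of the two factors. If $b=0$, take instead $M=S^a$ and $y=1$.

Let $\mu=y\psi_1\cdots\psi_r$, which has even degree $\delta$. Define spherical towers $E$ and $\hat E$ by
\[d\psi_N=x\mu,\qquad d\hat\psi_{N-1}=x,\]
with all other generators closed. Both can be realised by iterated sphere bundles. The form $F=-\sum\psi_j\hat\psi_j+\mu\hat\psi_{N-1}\hat\psi_N$ satisfies
\[dF=-x\mu\hat\psi_N+\psi_{N-1}x+\mu x\hat\psi_N=\psi_{N-1}x.\]
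So $(E,[\psi_{N-1}x])$ is T-dual to $(\hat E,0)$. The smallest case has base $S^2$, fiber $T^2\times S^3\times S^3$ and a flux of degree five.

\emph{The bundle $E$ is not level one.} Different generating sets give isomorphic differential algebras over $\Omega(M)$, because Hirsch extensions by cohomologous forms are isomorphic. So suppose $\Omega_\Psi$ has free generators $\psi_j'$ whose differentials have level one in the $\psi'_j$. Subtracting forms on $M$, we may assume $\psi'_j\in\mm$. Here $\mm$ is a differential ideal, so the $d\psi'_j$ have no constant term. The $\Omega(M)$-span of the $\psi_j'$ is then a subcomplex mapping isomorphically onto $\mm/\mm^2$.

As $\psi_N$ is closed in $\mm/\mm^2$, there is a closed element $\psi_N+q$ with $q\in\mm^2$. For degree reasons $q$ does not involve $\psi_N$. Hence $x\mu=-dq$ is exact on the trivial bundle $E_{N-1}$, which contradicts the K\"unneth formula.

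\emph{Every level occurs.} Take $2k\ge r+2$ and dimensions $(1,\dots,1,2k-1,2k-1)$, with $r$ circles. Then $\ell=r$. In any generating set, $\eps_N=\alpha+\psi_{N-1}\eta$ with $\alpha,\eta$ in the transgressive complex of $E_r$ and $|\eta|=1$. Since $e_N$ is pulled back from $E_r$, we have $\eta=du$ with $u\in\Omega^0(M)$. So $\alpha+u\eps_{N-1}$ is cohomologous to $\eps_N$. As $H^\bullet(E_r)\to H^\bullet(E_{N-1})$ is injective, it represents $[x\mu]$ on $E_r$. If all Euler forms had level $r-1$, its integral over the $r$ circles would vanish. But this integral is $\pm[xy]\neq0$.
\end{example}

The second family shows that the choices in Corollary \ref{cor:main} matter. Let $Y$ be a closed connected manifold and $M=S^2\times Y$. Using the Hopf fibration, form the spherical tower
\[E_1=S^3\times Y,\qquad E_2=E_1\times S^1,\qquad E=E_2\times S^5.\]
Let $e$, $\sigma$ and $\theta$ generate $H^2(S^2;\Z)$, $H^3(S^3;\Z)$ and $H^1(S^1;\Z)$.

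\begin{theorem}\label{thm:H10}
For $v\in H^5(Y)$, the pair $(E,\sigma\theta v)$ has a T-dual if and only if $v=xy$ for some $x\in H^2(Y)$ and $y\in H^3(Y)$.
\end{theorem}

\begin{proof}
Here $k=4$, and we take $\eps_3=0$. Since $\pi_{3*}h=0$, the obstruction $o_3$ vanishes. The possible classes $[\hat\eps_3]$ form the kernel of $H^4(M)\to H^4(E_2)$, so they are the classes $ex$ with $x\in H^2(Y)$.

Setting $\psi_3=0$ is a chain map. Applied to \eqref{eq:step}, it shows that $[b_3]=\sigma\theta v$ for all choices. Hence $h_2=\sigma\theta v$ and $\pi_{2*}h_2=\pm\sigma v$. By the Gysin sequence of the circle bundle $B_2\to\hat E^2$, we have $o_2=0$ if and only if $ev$ vanishes on $\hat E^2$. By the Gysin sequence of $\hat E^2\to M$, this means that
\[ev\in ex\,H^3(M)=ex\,H^3(Y).\]
The result follows from Corollary \ref{cor:main}.
\end{proof}

In particular, the T-dualisable fluxes on a fixed bundle need not be closed under addition.

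\begin{corollary}\label{cor:H10}
From a system of polynomial equations over $\Z$ one can effectively construct a triangulated manifold $Y$ and an integral class $v$ such that $(E,\sigma\theta v)$ has a T-dual if and only if the system has a rational solution.
\end{corollary}

\begin{proof}
Adding variables, write the system as $\sum_{i,j\ge0}c^a_{ij}t_it_j=0$ with $t_0=1$. It is solvable over $\Q$ exactly when the bilinear system
\[x_0y_0=1,\qquad x_iy_0-x_0y_i=0,\qquad\sum c^a_{ij}x_iy_j=0\]
is solvable. We encode the latter by Whitehead products, as in \cite{CKMVW}. Take a wedge with one $2$-sphere for each $x_i$ and one $3$-sphere for each $y_j$. For each equation, attach a $5$-cell along the sum of Whitehead products given by its left-hand side. With suitable orientations, the cup product $H^2\times H^3\to H^5$ is given by these left-hand sides. Let $v=(1,0,\dots,0)$.

Finally, let $Y$ be the boundary of a regular neighbourhood of this complex in a Euclidean space of large dimension. It is smoothable and has the same cohomology ring in degrees at most five. Apply Theorem \ref{thm:H10}.
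\end{proof}

By the negative solution of Hilbert's tenth problem over $\Q$ in the recent preprints \cite{OAI26,BB26}, it follows that no algorithm decides whether a T-dual exists.

\section{Existence beyond iterated sphere bundles}\label{sec:beyond}

Theorem \ref{thm:main} allows any monodromy, but in general the dual it produces is a fibration with Eilenberg--MacLane fibers. In this section we replace it by a smooth bundle with closed fibers.

\begin{definition}
Let $E\to M$ be a smooth exterior bundle with closed oriented fibers. A \emph{stable T-dual} of $(E,h)$ is a bundle of the same kind, with a flux, which is T-dual to $(E\times T^t,h)$ for some $t\ge0$. Here we allow the kernel to have mixed even degree, and require both that $P$ is nondegenerate and that $\tau_f$ is bijective.
\end{definition}

The isomorphism of twisted cohomology from Section \ref{sec:T} holds for such kernels, with the same proof.

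\begin{theorem}\label{thm:smooth}
Let $E\to M$ be a smooth exterior bundle with closed oriented fibers and arbitrary monodromy. Suppose $(E,h)$ admits reversal data, as it does if it is level one with generators of degree less than $2k$. Then:
\begin{enumerate}
\item $(E,h)$ has a stable T-dual.
\item After pullback to a finite cover of $M$, it has a stable T-dual whose fiber is diffeomorphic to a product of odd spheres.
\end{enumerate}
\end{theorem}

The main step is to give each stage a finite fiber. We call a space \emph{finite} if it has the homotopy type of a finite complex.

\begin{lemma}\label{lem:finite}
Let $B\to M$ be a fibration with finite fiber, $W$ a rational local system of rank $r$ on $M$ which preserves a lattice, and $m$ odd. Let $e\in H^{m+1}(B;W)$ vanish on the fiber of $B\to M$.
\begin{enumerate}
\item[(a)] After pullback to a finite cover of $M$, there are a fibration $Y\to B$ with fiber $(S^m)^r$, trivial over the fiber of $B\to M$, and a rational equivalence $Y\to K(e)$ over $B$.
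\item[(b)] Without passing to a cover, there are a fibration $Y''\to B$ with finite fiber and a rational equivalence $Y''\to K(e)\times S^1$ over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling the lattice $\Lambda$, the class $e$ comes from a class $e_0\in H^{m+1}(B;\Lambda)$ which vanishes on the fiber. Model $K(\Lambda,m)$ by a bundle of topological abelian groups, and let $K(ne_0)$ be the torsor with class $ne_0$. Division by $n$ gives a rational equivalence $K(ne_0)\to K(e)$. If $m=1$, take $Y=K(e_0)$ and $Y''=Y\times S^1$. Assume from now on that $m\ge3$.

The homotopy groups of $S^m$ above degree $m$ are finite, by Serre's theorem. We also use the following fact.
\begin{quote}
$(*)$ For a finite abelian group $A$, multiplication by $|A|$ on $K(\Z^u,m)$ induces zero on reduced cohomology with coefficients in $A$.
\end{quote}
For $A=\Z/p$ this holds because the fundamental classes generate the cohomology under products and Steenrod operations (Cartan and Serre). The general case follows by induction on a composition series.

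\emph{(a)} Let $S=(S^m)^r$ and let $\Pi$ be a Postnikov section of $S$. The connectivity of $B\mathrm{aut}(S)\to B\mathrm{aut}(\Pi)$ tends to infinity with the height of $\Pi$. Choose $\Pi$ so that this connectivity exceeds the dimensions of finite models of $B$ and of its fiber.

Put $K_n=K((\Z/n)^r,m)$. We claim that $\Pi\to K(\Z^r,m)$ is pulled back from a fibration $U\to K_n$ for some $n$. Suppose a lower section $\Pi'$ is pulled back from $U'\to K_n$. For multiples $n'$ of $n$, let $U'_{n'}$ be the pullback of $U'$ to $K_{n'}$. The homotopy fiber of $\Pi'\to U'_{n'}$ is $K(n'\Z^r,m)$. By $(*)$, the direct limit of the Serre spectral sequences gives
\[\varinjlim_{n'}H^\bullet(U'_{n'};A)=H^\bullet(\Pi';A)\]
for finite $A$. So the next $k$-invariant descends to some $U'_{n'}$, and the claim follows by induction.

Pass to a finite cover of $M$ on which $\Lambda/n\Lambda$ is constant. The reduction of $K(ne_0)$ modulo $n$ is canonically trivial, which gives a map $K(ne_0)\to K_n$. Pulling back $U$, we obtain a fibration over the cover of $B$ with fiber $\Pi$. It is trivial over the fiber of $B\to M$, because $K(e_0)$ is. By the choice of $\Pi$, it is the fiberwise Postnikov section of a fibration $Y$ with fiber $S$ and the same triviality property. The map $Y\to K(ne_0)$ is an isomorphism on $\pi_m$ of the fibers, which proves (a).

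\emph{(b)} Let $B'\to B$ be the cover used in (a), and let $q$ be its degree. Taking products over the points $b'$ above each $b\in B$, define fibrations over $B$ by
\[Y'_b=\prod_{b'}Y_{b'},\qquad K'_b=\prod_{b'}K(ne_0)_b,\qquad\mathcal A_b=\prod_{b'}K(\Lambda_b,m).\]
Then $K'$ is an $\mathcal A$-torsor. Replace the natural map $\kappa\colon Y'\to K'$ by a fibration. Its fiber is simply connected and has finite homotopy groups. Let $\Sigma\colon K'\to K(qne_0)$ be the sum of the components, and define $\nu\colon K'\to\mathcal A$ by
\[\nu(z)_{b'}=\sum_{b''}(z_{b'}-z_{b''}).\]

We claim that for some integer $c>0$ there is a map $g\colon Y'\to Y'$ over $B$ with
\begin{equation}\label{eq:g}
\kappa g=\kappa+c\,\nu\kappa.
\end{equation}
Consider the map $Y'\times_B\mathcal A\to K'$ given by $(y,v)\mapsto\kappa(y)+v$. It has an evident lift to $Y'$ along $v=0$. The obstructions to extending this lift through the Moore--Postnikov tower of $\kappa$ lie in the cohomology of the pair $(Y'\times_B\mathcal A,Y')$ with finite local coefficients. By $(*)$, a suitable map $v\mapsto cv$ acts as zero on the $E_2$ page of the Serre spectral sequence of this pair over $Y'$. A power of it therefore kills any given obstruction.

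Repeating this, we find $c$ such that $(y,v)\mapsto\kappa(y)+cv$ lifts through any prescribed finite number of stages. Now substitute $v=\nu\kappa(y)$. Since $Y'$ is finite, a lift through enough stages gives a lift to $Y'$. This proves the claim.

We finish with a mapping torus, in the spirit of Mather's trick \cite{Mat65}. Let $Y''$ be the mapping torus of $g$, made into a fibration over $B$. Its fiber is the mapping torus of a self-map of $(S^m)^{rq}$, so it is finite. The components of $\nu$ sum to zero, so $\Sigma\kappa g=\Sigma\kappa$ and we obtain a map $Y''\to K(e)\times S^1$.

By \eqref{eq:g}, the action of $g$ on $\pi_m(Y'_b)\otimes\Q=W^q$ is the identity on the diagonal and multiplication by $1+cq$ on the kernel of the sum. Hence $g^*$ is diagonalisable on $H^\bullet(Y'_b)$, and its fixed subalgebra is the copy of $\wedge W^*$ pulled back by $\Sigma\kappa$. The Wang sequence shows that $Y''\to K(e)\times S^1$ is a rational equivalence.
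\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $(\hat E,\hat h)$ be a dual tower with Eilenberg--MacLane stages and kernel $F$. Each $V_j$ preserves a lattice, being a subquotient of the cohomology of the compact fiber of $E$. Apply Lemma \ref{lem:finite}(b) to the successive stages of $\hat E$, each time pulling the Euler class back to the space already built. We obtain a fibration $B\to M$ with finite fiber and a rational equivalence $B\to\hat E\times T^s$. Using Lemma \ref{lem:finite}(a) instead, we obtain over a finite cover a rational equivalence $B\to\hat E$, where the fiber of $B$ is homotopy equivalent to a product of odd spheres.

The closed fiber smoothing theorem of Casson and Gottlieb \cite{CG77} says that a fibration with finite fiber over a finite complex, multiplied by a suitable torus, is fiber homotopy equivalent to a bundle of compact smooth manifolds with boundary. In either case we thus get such a bundle $D$ and a rational equivalence $D\to\hat E\times T^a$ for some $a$.

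Let $n$ be the top degree of the cohomology of a fiber $D_x$. Replace $D$ by the disc bundle of a stable inverse of its vertical tangent bundle, of large rank, and round the corners. The vertical tangent bundle is now trivial and $\pi_1\partial D_x=\pi_1D_x$. We may arrange that $\dim D_x=n+p+1$, where $p$ is odd, $p>n+5$ and $H^{p+1}(D)=0$.

We show that the fiberwise boundary $\partial D$ is a stable T-dual. Since $H^\bullet(D_x)$ is an exterior algebra, Lefschetz duality makes $H^\bullet(D_x,\partial D_x)$ a free module over it, on one generator of degree $p+1$. This generator is monodromy invariant, because $\det Q(\hat E)\cong\det Q(E)^*$ is trivial. Being of lowest degree, it extends to a class in $H^{p+1}(D,\partial D)$. That class is the coboundary of some $\xi\in H^p(\partial D)$, as $H^{p+1}(D)=0$. The exact sequence of $(D_x,\partial D_x)$ now gives
\[H^\bullet(\partial D_x)=H^\bullet(D_x)\otimes\wedge\langle\xi\rangle.\]

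Let $\xi_1,\dots,\xi_a$ be closed forms representing the generators of $T^a$, and let $\xi_{a+1}$ represent $\xi$. Let $\theta_i$ be the closed generators of the torus in $E\times T^{a+1}$. The kernel $F+\sum\theta_i\xi_i$ satisfies \eqref{eq:gerbe} and has nondegenerate bilinear part. Its fiberwise transform is a tensor product of maps which are bijective by the last paragraph of the proof of Proposition \ref{prop:FM}. This proves (1).

In case (2), $D_x$ is homotopy equivalent to a product $S$ of odd spheres, of total dimension $n$. Represent the equivalence by an embedding of $S$ in the interior of $D_x$. Its normal bundle is stably trivial of rank $p+1>n$, hence trivial. The complement of an open tubular neighbourhood is an $h$-cobordism. It is trivial by the $s$-cobordism theorem, since free abelian groups have vanishing Whitehead group. Therefore $\partial D_x\cong S\times S^p$.
\end{proof}

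Finally we show that the cover in the second statement is needed. The obstruction is the classical parity restriction on self-equivalences of products of spheres; see \cite[Section 6]{MF26} and the references there.

\begin{proposition}\label{prop:counter}
There is an oriented $T^3$-bundle with an integral level-one flux of degree seven which has no T-dual, and no stable T-dual, whose fiber is homotopy equivalent to a product of odd spheres.
\end{proposition}

\begin{proof}
Let $C$ be a closed oriented surface of genus two and $M=C\times S^5$. Let $\gamma\in SL_3(\Z)$ have characteristic polynomial $z^3-z-1$. Let $E\to M$ be the flat $T^3$-bundle whose monodromy on $V^*=H_1(T^3)$ is a surjection $\pi_1M\to\Z$ followed by $1\mapsto\gamma$. It is a single stage with $d\psi=0$, and $V$ is irreducible.

The Euler characteristic shows that $H^1(C;V)\ne0$. Choose a nonzero class $[\hat\eps]\in H^6(M;V)\cong H^1(C;V)$, scaled so that $h=[\psi\hat\eps]$ is integral. The vector bundle $V\otimes\R$ is orientable and pulled back from a circle, so it is trivial. A trivialisation turns $\psi$ into a level-one semi-transgressive generating set of forms, as in \cite[Section 7]{Cav26}.

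Suppose $(\hat E,\hat h)$ is dual to $(E\times T^t,h)$. Nondegeneracy of $P$ gives $Q(\hat E)\cong V^*\oplus\Q^t$ as ungraded local systems. The cohomology of the correspondence space is $\bigoplus_iH^\bullet(\hat E;\wedge^iV)\otimes H^\bullet(T^t)$. Here $h$ lies in the summand $i=1$ and $\hat h$ in the summand $i=0$. As they are equal, $[\hat\eps]$ vanishes on $\hat E$.

We claim that $V^*$ occurs in degree five. Let $\Gamma$ be the $1$-skeleton of $C$ and $M_1=\Gamma\times S^5$. The class $[\hat\eps]$ is nonzero on $M_1$. Replace $\hat E$ by the tower of Lemma \ref{lem:tower} for the filtration by degree. Its stages of degrees one and three admit a section over $M_1$, since $M_1$ has no cohomology in degrees two and four with any local coefficients. Pull the remaining stages back along this section. Those of degree at least seven are injective on $H^6(-;V)$, so the stage of degree five kills $[\hat\eps]$. Hence $H^0(M_1;V\otimes Q(\hat E)^5)\ne0$, and $Q(\hat E)^5\cong V^*\oplus\Q^u$ for some $u$.

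Now suppose the fiber of $\hat E$ is homotopy equivalent to a product of odd spheres. Monodromy gives a self-equivalence whose matrix $L$ of degrees between the $S^5$ factors is invertible over $\Z$, with characteristic polynomial $(z^3-z-1)(z-1)^u$. Two odd entries in a row of $L$ would give a map $S^5\times S^5\to S^5$ with both degrees odd. Its Hopf construction would be an element of odd Hopf invariant in $\pi_{11}(S^6)$, and there is none \cite{Ad60}.

So $L$ is a permutation matrix modulo two, and its eigenvalues over $\overline{\mathbb F}_2$ are closed under inversion. But the inverse of a root of $z^3+z+1$ is a root of $z^3+z^2+1$, which is coprime to $(z^3+z+1)(z+1)^u$. This is a contradiction.
\end{proof}

For unipotent monodromy, $E$ is rationally equivalent to a spherical tower, so neither the cover nor the torus factor is needed. We do not know whether the torus factor in Theorem \ref{thm:smooth} can be omitted in general.

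\end{document}
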